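# On the infrared exponent of the diagonal gluon in $SU(N)$ Yang-Mills theories in the maximally Abelian gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infrared power counting in the maximally Abelian gauge admits scaling solutions whose diagonal gluon propagator behaves as $(p^2)^{-1-\kappa}$ with $0\le\kappa<1$. Truncated equations give $\kappa\approx0.74$. We derive two independent constraints from the residual Abelian symmetry. First, under the assumptions of the power counting itself, the Ward identity forces $\kappa=0$. Second, we prove a lattice sum rule in the absolute Landau gauge of the Cartan subgroup: the integral of $D(k)/(k^2+m^2)$ is at most $\frac14(\ln(1/m)+\mathrm{const})^2$. It holds for every configuration, every $N$ and every dimension $d\ge2$, and the coefficient $\frac14$ is optimal. It excludes $\kappa>0$ at any non-zero lattice spacing, without assumptions about vertices or cancellations.

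## I. Introduction

The Dyson-Schwinger equations (DSEs) and renormalization group equations (RGEs) of Landau gauge Yang-Mills theory have two kinds of infrared (IR) solutions. In the scaling solution the dressing functions follow interrelated power laws, while in the decoupling solutions the gluon propagator tends to a constant [1, 2].

The same alternative arises in the maximally Abelian gauge (MAG). This gauge separates the diagonal gluons from the off-diagonal ones and is the usual setting for the hypothesis of Abelian dominance [3]. Lattice simulations [4, 5], the refined Gribov-Zwanziger framework [6] and a recent massive one-loop calculation [7] support decoupling.

Huber, Schwenzer and Alkofer analyzed the untruncated functional equations of the MAG and found a single scaling relation, in which the diagonal gluon is IR enhanced with an exponent $\kappa\ge0$ [8]. Later work added $\kappa<1$ and obtained $\kappa\approx0.74$ from the sunset diagrams [9]. Whether this solution exists has remained open, and it has been considered as the endpoint of the decoupling family [9, 10].

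In Landau gauge such questions can be tested against Zwanziger's exact bound on $\int d^dk\,D(k)/k^2$, which follows from positivity of the Faddeev-Popov operator [11]. That argument does not carry over to the diagonal gluon, because the Gribov region of the MAG is unbounded in the diagonal directions [12]. Spectral positivity is not available either, since the diagonal field strength is not invariant under $SU(N)$.

In this article we use the residual $U(1)^{N-1}$ symmetry instead. Its Ward identity [13] supplies an inequality that is missing from the analysis of ref. [8] and reduces the interval $0\le\kappa<1$ to $\kappa=0$. Its compactness allows gauge transformations containing vortices, which the Faddeev-Popov operator does not detect. Stability against them yields a sharp counterpart of Zwanziger's bound. To our knowledge no such bound was known for the diagonal gluon.

Sec. II states what we take from the power counting. Sec. III derives both constraints for a generic Abelian gauge field. They are applied to the MAG in sec. IV and to other gauges in sec. V, and sec. VI concludes. Three appendices contain the longer calculations.

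## II. Infrared exponents and the scaling solution

A propagator has the infrared exponent (IRE) $\delta$ if it is asymptotic to a non-zero multiple of $(p^2)^{\delta-1}$ for $p\to0$. A three-point function has the IRE $\delta$ if it scales as $(p^2)^{1/2+\delta}$ when all its momenta vanish together. The subscripts $A$, $B$ and $c$ denote diagonal gluons, off-diagonal gluons and ghosts.

Ref. [8] assumes pure power laws without kinematic singularities, a common IRE for all tensor structures of a vertex, and no cancellation of leading terms. We need two of its results. The RGE of the $Acc$ vertex in $d$ dimensions gives (Appendix B of ref. [8])

$$\delta_{Acc}+\tfrac12\delta_A+\delta_c\ \ge\ 1-\tfrac d4 .\tag{1}$$

For $d=4$ and every $N$, a scaling solution must have

$$-\delta_A=\delta_B=\delta_c=\kappa\ge0,\qquad \delta_{Acc}=-\kappa/2\ \text{ or }\ 0 .\tag{2}$$

In addition $\kappa<1$, since otherwise the diagonal propagator is not integrable at $p=0$ [9]. None of these statements enters our lattice results.

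## III. Constraints from an Abelian gauge symmetry

### A. The Ward identity and the infrared exponents

Let $K(p^2)$ be the inverse propagator of a charged scalar field $c$. Let $\Gamma_\mu(q,p)$ be its vertex with an Abelian field of momentum $q$, normalized to $(2p+q)_\mu$ at tree level. The Ward-Takahashi identity reads

$$q_\mu\Gamma_\mu(q,p)=K\big((p+q)^2\big)-K(p^2).\tag{3}$$

Either one of the following readings of $\delta_{Acc}$ suffices for our argument.

* **(a)** The bound $|\Gamma_\mu|\le C(p^2)^{1/2+\delta_{Acc}}$ holds for the whole vertex when $p\to0$ at fixed angle and fixed $|q|/|p|$. This is the assumption of ref. [8].
* **(b)** The bound is required only for the part transverse to $q$, uniformly in $0<|q|\le|p|$, and $\Gamma_\mu(q,p)$ has a limit for $q\to0$ at each $p\ne0$. This allows for a separate longitudinal IRE.

In case (a) take $q\perp p$ and $q^2=3p^2$. With $t=p^2$, eq. (3) gives

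$$|K(4t)-K(t)|\le C'\,t^{1+\delta_{Acc}} .\tag{4}$$

In case (b), eq. (3) shows that $K$ is differentiable and that $\Gamma_\mu(0,p)=2p_\mu K'(p^2)$. Let $q\to0$ with $q\perp p$. Only the transverse part then contributes to $p_\mu\Gamma_\mu$, so $|K'(t)|\le Ct^{\delta_{Acc}}$. The mean value theorem again gives (4).

Since $K(t)\simeq K_0t^{1-\delta_c}$, the left-hand side of (4) is asymptotic to $|K_0(4^{1-\delta_c}-1)|\,t^{1-\delta_c}$ whenever $\delta_c\neq1$. Comparing powers and then using (1), we obtain

$$\boxed{\ \delta_{Acc}\le-\delta_c\quad\text{and}\quad\delta_A\ge2-\frac d2\qquad(\delta_c\ne1).\ }\tag{5}$$

The limiting value of $\delta_A$ corresponds to the familiar anomalous dimension $4-d$ of a photon at a charged fixed point [14].

### B. An operator inequality from vortices

We now drop all power counting assumptions. Consider a periodic lattice with $V=L^d$ sites, $d\ge2$ and unit spacing. Each link $\ell=(x,\mu)$ carries a complex number $w_\ell$ with $|w_\ell|\le1$. It transforms as $w_\ell\to w_\ell e^{-i\nabla\omega_\ell}$, where $\nabla\omega_\ell=\omega(x+e_\mu)-\omega(x)$.

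The gauge field is $\mathcal A_\ell=\operatorname{Im}w_\ell$, and the Landau gauge functional is $F=\sum_\ell\operatorname{Re}w_\ell$. A gauge transformation changes $F$ by

$$\delta F=\sum_\ell\big[\mathcal A_\ell\sin\nabla\omega_\ell-\operatorname{Re}w_\ell\,(1-\cos\nabla\omega_\ell)\big].\tag{6}$$

At an absolute maximum, $\delta F\le0$ for both $\omega$ and $-\omega$. Hence

$$\Big|\sum_\ell\mathcal A_\ell\sin\nabla\omega_\ell\Big|\le\sum_\ell(1-\cos\nabla\omega_\ell)\qquad\text{for all }\omega .\tag{7}$$

We call a field *stable* if it obeys (7) and $|\mathcal A_\ell|\le1$. Infinitesimal $\omega$ shows that a stable field is transverse, $\sum_\mu[\mathcal A_\mu(x)-\mathcal A_\mu(x-e_\mu)]=0$.

To exploit large transformations, define a Hermitian operator $T$ on complex site functions by

$$(\psi,T\psi)=\sum_\ell\mathcal A_\ell\operatorname{Im}(\bar\psi\psi'),\tag{8}$$

where $\psi=\psi(x)$ and $\psi'=\psi(x+e_\mu)$ on the link $\ell$. For a given function $\psi$ and almost every $z\in\mathbb C$ we can define a gauge transformation by

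$$e^{i\omega_z(x)}=\frac{1-\psi(x)^2/z^2}{|1-\psi(x)^2/z^2|}.\tag{9}$$

It has vortices where $\psi$ winds around $\pm z$, and we shall integrate over $z$. Averaging over the center of a projection onto the circle is a known device in the theory of harmonic maps [15]. Using the two centers $\pm z$ together makes the cost integrable at large $|z|$.

Let $\vartheta_z=\operatorname{Im}\int_\psi^{\psi'}d\zeta/(\zeta-z)$ be the signed angle under which the straight segment from $\psi$ to $\psi'$ is seen from $z$. Modulo $2\pi$, $\nabla\omega_z$ equals $\Theta_z=\vartheta_z+\vartheta_{-z}$. Using $1-\cos\Theta\le\Theta^2/2$ and $|\Theta-\sin\Theta|\le|\Theta|^3/6$ in (7) gives

$$\Big|\sum_\ell\mathcal A_\ell\,\Theta_{z}\Big|\le\sum_\ell\Big(\tfrac12\Theta_{z}^2+\tfrac16|\Theta_{z}|^3\Big).\tag{10}$$

Put $h=|\psi'-\psi|$ and $b^2=2(|\psi|^2+|\psi'|^2)$. Appendix A shows that, for $\varrho>\max_x|\psi(x)|$,

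$$\begin{aligned}\int_{|z|<\varrho}d^2z\;\Theta_z&=2\pi\operatorname{Im}(\bar\psi\psi'),\\ \int_{\mathbb C}d^2z\,\Big(\tfrac12\Theta_z^2+\tfrac16|\Theta_z|^3\Big)&\le\frac\pi2h^2\Big(\ln\frac{b^2}{h^2}+5+4\pi\Big).\end{aligned}\tag{11}$$

Links with $h=0$ do not contribute. Integrating (10) over $|z|<\varrho$ therefore yields

$$|(\psi,T\psi)|\le\frac14\sum_\ell h^2\Big(\ln\frac{b^2}{h^2}+5+4\pi\Big).$$

For any $\varepsilon>0$ we have $\ln y\le\ln(d/\varepsilon^2)+\varepsilon^2y/d-1$. Moreover $\sum_\ell h^2=(\psi,-\Delta\psi)$, with $\Delta$ the lattice Laplacian, and $\sum_\ell b^2=4d\,(\psi,\psi)$. Thus every stable field obeys, for every $\varepsilon>0$,

$$\boxed{\ \pm T\le\lambda\,(-\Delta)+\varepsilon^2,\qquad\lambda=\frac12\ln\frac{\sqrt d}{\varepsilon}+1+\pi .\ }\tag{12}$$

This resembles positivity of a non-Abelian Faddeev-Popov operator, with the coupling weakened by a logarithm.

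### C. A sum rule for the propagator

Write $\tilde{\mathcal A}_\mu(k)=\sum_xe^{-ikx}\mathcal A_\mu(x)$ and $\hat k^2=\sum_\nu4\sin^2(k_\nu/2)$. For a fixed direction $\mu$ define

$$D_\mu(k)=\frac{|\tilde{\mathcal A}_\mu(k)|^2}{V},\qquad S_\mu(m)=\frac1V\sum_k\frac{D_\mu(k)}{\hat k^2+m^2}.\tag{13}$$

The ensemble average of $D_\mu$ is the $\mu\mu$ component of the propagator.

Suppose that $\pm T\le H=\lambda(-\Delta+\eta^2)$ with $\lambda,\eta>0$. Then $H^{-1/2}TH^{-1/2}$ has norm at most one, so $TH^{-1}T\le H$. Following the idea of ref. [11], we test this on a plane wave $\psi_0=e^{iqx_\mu}$, where $q\neq0$ is an allowed lattice momentum. By transversality,

$$T\psi_0(x)=\sin\frac q2\,\big[e^{iq/2}\mathcal A_\mu(x)+e^{-iq/2}\mathcal A_\mu(x-e_\mu)\big]\psi_0(x).$$

With $\hat q=2\sin(q/2)$ and $k_\pm=k\pm qe_\mu$, the inequality $(T\psi_0,H^{-1}T\psi_0)\le(\psi_0,H\psi_0)$ becomes

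$$\frac1V\sum_k\frac{\cos^2\frac{k_\mu+q}2\;D_\mu(k)}{\hat k_+^2+\eta^2}\le\lambda^2\Big(1+\frac{\eta^2}{\hat q^2}\Big).\tag{14}$$

Replacing the squared cosine by one adds at most $\frac14$ to the left-hand side, because $\sin^2\frac{k_\mu+q}2\le\hat k_+^2/4$ and $V^{-1}\sum_kD_\mu\le1$. Next we average over $\pm q$. The function $1/y$ is convex and $\frac12(\hat k_+^2+\hat k_-^2)=\hat k^2+\hat q^2\cos k_\mu$, so

$$S_\mu(m)\le\lambda^2\Big(1+\frac{\eta^2}{\hat q^2}\Big)+\frac14\qquad\text{whenever}\quad m^2\ge\hat q^2+\eta^2 .\tag{15}$$

Now let $10/L\le m\le1$, and let $q$ be the largest multiple of $2\pi/L$ not exceeding $m/\sqrt2$. Then $q\ge m/(2\sqrt2)$ and $m/3\le\hat q\le m/\sqrt2$. Choose $\varepsilon=\hat q$ in (12), so that $\lambda>4$ and $\eta^2=\hat q^2/\lambda$. The condition in (15) is met, and the right-hand side equals $(\lambda+\frac12)^2$. This proves that *every stable field satisfies, for $10/L\le m\le1$,*

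$$\boxed{\ S_\mu(m)\le\frac14\Big(\ln\frac1m+c_d\Big)^2,\qquad c_d=3+2\pi+\ln(3\sqrt d).\ }\tag{16}$$

The leading term is optimal. Appendix B constructs absolute maxima of $F$, on arbitrarily large lattices, for which $S_1(m)/\ln^2(1/m)\to\frac14$ as $m\to0$.

The bound is uniform in the volume, so it passes to any probability distribution of stable fields and to its infinite-volume limits. Suppose that in such a limit $\sum_\mu\langle D_\mu(k)\rangle\ge C(k^2)^{\delta_A-1}$ near $k=0$, with $C>0$. The shell $m\le|k|\le2m$ then contributes at least $C'm^{d-4+2\delta_A}$ to $\sum_\mu\langle S_\mu(m)\rangle$. As $m\to0$, this is compatible with (16) only if

$$\delta_A\ge2-\frac d2 .\tag{17}$$

This is the threshold found in (5), now obtained without reference to any vertex.

## IV. Consequences for the MAG

### A. The scaling solution

Apart from the term that fixes the diagonal Landau gauge, the MAG action is invariant under local $U(1)^{N-1}$ transformations. They act linearly on the fields, so the effective action obeys the same Ward identity as in QED; see eqs. (3.61) and (3.62) in the arXiv version of ref. [13]. This holds for all $N$ and all values of the off-diagonal gauge parameter.

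Each off-diagonal ghost belongs to a root of $SU(N)$ and is a charged scalar for the component of $A$ along that root. Differentiating the Ward identity with respect to this ghost and its antighost gives (3).

For the solution (2) we have $\delta_c=\kappa<1$, so (5) applies and requires $\delta_{Acc}\le-\kappa$. Both branches of (2) have $\delta_{Acc}\ge-\kappa/2$. Therefore

$$\boxed{\ \kappa=0 .\ }\tag{18}$$

Under the assumptions of ref. [8], the MAG thus has no non-trivial scaling solution that respects its Ward identity. In particular $\kappa\approx0.74$ is excluded.

The enhancement in (2) relies on the suppressed ghost propagators compensating the diagonal propagator in (1). The Ward identity prevents this, because any suppression of a charged propagator reappears as an enhancement of its vertex.

Avoiding (18) requires giving up both (a) and (b). One could, for instance, keep the transverse vertex small and admit a massless longitudinal pole, as in the Schwinger mechanism [16]. The lattice bound does not depend on such singularities.

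### B. The lattice bound for $SU(2)$ and $SU(N)$

On the lattice one first fixes the MAG. The remaining diagonal transformations are then used to maximize $\sum_\ell\operatorname{Re}\operatorname{tr}U_\ell$.

For $SU(2)$ this is the setting of sec. III B, with $w=U_{11}=\cos\varphi\,e^{i\theta}$ and $\mathcal A=\cos\varphi\sin\theta$. These are the functional and the field of ref. [5], where the gauge is defined by the global maximum. The functional $\sum\cos\theta$ of ref. [4] is covered by taking $w=e^{i\theta}$ and $\mathcal A=\sin\theta$.

For $SU(N)$ choose $j\ne j'$. Consider diagonal transformations with entries $e^{i\omega}$ and $e^{-i\omega}$ at these positions and $1$ elsewhere. The variable $w=\frac12(U_{jj}+\overline{U_{j'j'}})$ has $|w|\le1$ and transforms as in sec. III B. The functional changes by twice the expression (6). Hence all the fields

$$\mathcal A^{jj'}_\ell=\tfrac12\operatorname{Im}\big(U_{jj}-U_{j'j'}\big)_\ell\tag{19}$$

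are stable, and together they span the diagonal gluon field.

It follows that *in the absolute Abelian Landau gauge, each of the fields (19) obeys (16).* This holds for every action with a non-negative weight, every coupling and every choice of MAG Gribov copy. In four dimensions (17) excludes all $\kappa>0$. Even a dressing function growing as $\ln^s(1/p)$ must have $s\le1$, since it contributes a multiple of $\ln^{s+1}(1/m)$ to the sum rule.

### C. Local maxima and the continuum limit

Local maximality alone does not imply (16). The links $w=\sqrt{1-\mathcal A^2}+i\mathcal A$ with $\mathcal A_1=\frac12\cos(2\pi x_2/L)$ and all other components zero form a local maximum, yet $S_1(10/L)$ is of order $L^2$.

The absolute maximum is nevertheless more than we need. Suppose only that no Abelian transformation supported in a cube of side $R\le L/2$ raises the functional. Appendix C shows that then

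$$S_\mu(m)\le\frac12\Big(\ln\frac1m+c_d\Big)^2\qquad\text{for}\quad\frac{20\sqrt d}R\le m\le1 .\tag{20}$$

The bounds are asymptotic statements. Since $c_4\approx11.1$, they are not numerically restrictive on present lattices.

They also depend on the lattice spacing $a$, through $m=aM$ for a physical momentum $M$. In four dimensions, a power law extending from a scale $\Lambda$ down to $M$ makes $\langle S_\mu\rangle$ at least of order $(\Lambda/M)^{2\kappa}$. It therefore requires

$$\ln\frac1{aM}+c_4\ge\mathrm{const}\cdot\Big(\frac\Lambda M\Big)^{\kappa}.\tag{21}$$

Such a window can widen only as a power of $\ln(1/a\Lambda)$. The sum rule alone does not exclude an enhancement that appears when $a\to0$ is taken before $M\to0$. For that order of limits we rely on sec. IV A.

## V. Other gauges

The derivation of (16) never uses the MAG condition. It applies to any Abelian projection whose residual freedom is fixed by absolute maximization. If the residual freedom is fixed to the absolute Coulomb gauge, the argument applies on each time slice with $d=3$. The equal-time propagator of the spatial diagonal gluons then cannot diverge with a higher power than $1/|\mathbf k|$.

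The bound also covers compact QED. For $d=2$ and $d=3$, eq. (17) forbids a massless photon pole in the absolute Landau gauge at every coupling. This agrees with the picture in which Dirac strings generate a mass in that propagator [17].

## VI. Conclusions

The residual symmetry of the MAG constrains the diagonal gluon in two independent ways, and both lead to $\delta_A\ge2-d/2$. Within the power counting of ref. [8], the Ward identity leaves only $\kappa=0$. On the lattice, stability against vortices gives the sum rule (16), whose leading term cannot be improved using the gauge condition alone.

One possibility is not excluded. A solution with $\kappa>0$ could survive if its ghost vertex violated both (a) and (b) and if, in the absolute gauge, it emerged only with the continuum limit taken first. It would lie outside the class considered in ref. [8].

The decoupling solutions, with $\delta_A=1$, are compatible with our bounds. Abelian dominance through a smaller screening mass of the diagonal gluon is therefore unaffected.

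## Appendix A: Integrals for a single link

**The linear term.** The average of $1/(\zeta-z)$ over the phase of $z$ is $1/\zeta$ for $|z|<|\zeta|$ and zero for $|z|>|\zeta|$. Hence

$$\int_{|z|<\varrho}\frac{d^2z}{\zeta-z}=\pi\bar\zeta\qquad(|\zeta|<\varrho).\tag{A1}$$

Since $\operatorname{Im}\int_\psi^{\psi'}\bar\zeta\,d\zeta=\operatorname{Im}(\bar\psi\psi')$, the first line of (11) follows.

**The quadratic term.** Let $u=\zeta-\zeta'$. We have

$$\int_{|z|<\varrho}\frac{d^2z}{(\zeta-z)(\zeta'-z)}=-\pi\frac{\bar u}u,\qquad\int_{|z|<\varrho}\frac{d^2z}{(\zeta-z)\overline{(\zeta'-z)}}=2\pi\ln\frac\varrho{|u|}+O(\varrho^{-1}).$$

The first formula follows from partial fractions and (A1). For the second, center the disc at $\zeta'$, which changes the integral by $O(\varrho^{-1})$, and average over the angle. Up to $O(\varrho^{-1})$ we thus have

$$\int_{|z|<\varrho}d^2z\,\operatorname{Im}\frac1{\zeta-z}\,\operatorname{Im}\frac1{\zeta'-z}=G(u):=\pi\ln\frac\varrho{|u|}+\frac\pi2\operatorname{Re}\frac{\bar u}u .$$

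By a common rotation of $\psi$, $\psi'$ and $z$ we may assume $\psi'-\psi=h>0$. With $\zeta=\psi+t$,

$$\Theta_z=\int_0^hdt\,\Big[\operatorname{Im}\frac1{\zeta-z}-\operatorname{Im}\frac1{-\zeta-z}\Big].$$

Put $\zeta'=\psi+t'$ and let $\varrho\to\infty$. Then

$$\int d^2z\,\Theta_z^2=2\iint dt\,dt'\,\big[G(\zeta-\zeta')-G(\zeta+\zeta')\big]\le2\pi\iint dt\,dt'\,\Big[\ln\frac{|\zeta+\zeta'|}{|t-t'|}+1\Big].$$

On the square $[0,h]^2$ the mean of $\ln|t-t'|$ is $\ln h-\frac32$. The mean of $|\zeta+\zeta'|^2$ is $|\psi+\psi'|^2+h^2/6\le b^2$. Jensen's inequality gives

$$\int d^2z\,\Theta_z^2\le\pi h^2\Big(\ln\frac{b^2}{h^2}+5\Big).\tag{A2}$$

**The cubic term.** By the inscribed angle theorem, the set $|\vartheta_z|>t$ consists of two circular segments of total area $h^2(\pi-t+\sin t\cos t)/(2\sin^2t)$. Thus

$$\int d^2z\,|\vartheta_z|^3=\frac{3h^2}2\int_0^\pi dt\;t^2\,\frac{\pi-t+\sin t\cos t}{\sin^2t}=\frac{3\pi^2}2h^2 .$$

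To evaluate the integral, write its integrand as $2t(\pi-t)\cot t-\frac{d}{dt}[t^2(\pi-t)\cot t]$. The first term is odd about $\pi/2$, and the second contributes $\pi^2$.

Minkowski's inequality now gives $\int d^2z\,|\Theta_z|^3\le12\pi^2h^2$. Together with (A2), this is the second line of (11).

## Appendix B: Optimality of the sum rule

We construct a striped field just below the threshold for creating vortices. The estimate needed is a lattice version of the Jacobian estimates of Ginzburg-Landau theory [18]. We prove it by a decomposition into discs, in the manner of Fefferman and de la Llave [19]. Throughout, $C$ denotes absolute constants.

**The configuration.** Fix $0<\gamma<1/10$. Let $P$ be an even divisor of $L$, and let $1\le r_0<r_1=\gamma P$. On the continuous two-torus of side $L$ put $\tau(y)=\operatorname{sgn}\sin(2\pi y_2/P)$ and

$$\chi(x)=\frac{1-\gamma}{2\pi}\int_{r_0}^{r_1}\frac{dr}{r^3}\int_{|y-x|<r}d^2y\;\tau(y).$$

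This function depends only on $x_2$. Set $\mathcal A_1(x)=\chi(x)-\chi(x-e_2)$, let all other components vanish, and take $w=\sqrt{1-\mathcal A^2}+i\mathcal A$. Two discs of radius $r$ with centers one unit apart have a symmetric difference of area at most $4r$. Hence $|\mathcal A|\le2/(\pi r_0)$.

**It is an absolute maximum.** Links in the directions $\mu>2$ contribute non-positively to (6). It therefore suffices to treat a single $(1,2)$ plane.

Let $\vartheta_\ell\in(-\pi,\pi]$ equal $\nabla\omega_\ell$ modulo $2\pi$. Define $\sigma=\sin\vartheta$, $\rho=\vartheta-\sigma$ and $E=\sum_\ell(1-\cos\vartheta_\ell)$. Then $\sum\sigma^2\le2E$ and $\sum|\rho|\le CE$. For a link field $f$ let

$$df(x)=f_1(x)+f_2(x+e_1)-f_1(x+e_2)-f_2(x),\qquad n_f(y,r)=\frac1{2\pi}\sum_{|x-y|<r}df(x).$$

Summation by parts gives

$$\sum_\ell\mathcal A_\ell\vartheta_\ell=\sum_x\chi\,d\vartheta=(1-\gamma)\int_{r_0}^{r_1}\frac{dr}{r^3}\int d^2y\;\tau(y)\,n_\vartheta(y,r).\tag{B1}$$

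The vortex number $n_\vartheta=n_\sigma+n_\rho$ is an integer. If it is non-zero, then $|n_\vartheta|\le2|n_\vartheta|-1$. Since $2|n_\sigma|-1\le n_\sigma^2$, in all cases

$$|n_\vartheta|\le n_\sigma^2+2|n_\rho| .\tag{B2}$$

A link contributes to $n_\rho$ only if exactly one of its two plaquettes is included in the sum. Thus $\int d^2y\,|n_\rho|\le(2r/\pi)\sum|\rho|$, and the last term of (B2) contributes at most $CE/r_0$ to (B1).

For the other term, Parseval's identity on the continuous torus gives

$$\int_{r_0}^{r_1}\frac{dr}{r^3}\int d^2y\;n_\sigma^2=\frac1{L^2}\sum_{k\ne0}\frac{|\widetilde{d\sigma}(k)|^2}{k^2}\int_{r_0}^{r_1}\frac{dr}r\,J_1(|k|r)^2,\tag{B3}$$

where $k$ runs over $(2\pi/L)\mathbb Z^2$. We have $|\widetilde{d\sigma}|^2\le\hat k^2|\tilde\sigma|^2$, and both sides are periodic in $k$.

In the first Brillouin zone use $\hat k^2\le k^2$ and $\int_0^\infty J_1(t)^2\,dt/t=\frac12$. This part of (B3) is at most $\frac12\sum\sigma^2\le E$. In the other zones use $\hat k^2\le8$ and $J_1(t)^2\le C/t$. The sum of $|k|^{-3}$ over the periodic images converges uniformly, so this part is at most $CE/r_0$.

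Collecting these estimates and using $|\sum\mathcal A\rho|\le CE/r_0$, we find

$$\sum_\ell\mathcal A_\ell\sigma_\ell\le\Big(1-\gamma+\frac C{r_0}\Big)E,\qquad\sum_\ell\operatorname{Re}w_\ell\,(1-\cos\vartheta_\ell)\ge\Big(1-\frac1{r_0}\Big)E .$$

With $r_0=(C+1)/\gamma$, the change (6) is non-positive for every $\omega$.

**It saturates the bound.** Take $P=2\lfloor\gamma/m\rfloor$ with $m$ small, and let $L$ be any multiple of $P$. Since $\chi$ changes sign under a shift by $P/2$, all its Fourier modes have $\hat k^2\ge16/P^2$. Hence $S_1(m)$ is at least the mean of $\chi^2$ divided by $1+m^2P^2/16$.

At sites whose distance from the jumps of $\tau$ is at least $r_1$, we have $|\chi|=\frac12(1-\gamma)\ln(r_1/r_0)$. These sites make up a fraction of at least $1-4\gamma-2/P$. Therefore

$$S_1(m)\ge\frac{(1-\gamma)^2(1-4\gamma-2/P)}{1+\gamma^2/4}\cdot\frac14\ln^2\frac{\gamma P}{r_0}.$$

Letting $m\to0$ and then $\gamma\to0$ shows that the coefficient $\frac14$ in (16) cannot be lowered.

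For $SU(N)$ take $U=\operatorname{diag}(w,\bar w,1,\dots,1)$. These links have no off-diagonal part, so they are an absolute extremum of the MAG functional. Each diagonal entry separately maximizes its contribution to the Landau functional, and $\mathcal A^{12}=\mathcal A$.

## Appendix C: Stability in cubes

Assume (7) only for $\omega$ supported in a cube with $R$ sites per side, $2\le R\le L/2$. Transversality still follows. If $\psi$ is supported in such a cube, so is the transformation (9). Hence (12) holds on such functions.

We extend it by the standard localization formula for Schrödinger operators. Let

$$\phi(x)=\prod_\nu\sqrt{\frac2{R+1}}\,\sin\frac{\pi x_\nu}{R+1}$$

on $\{1,\dots,R\}^d$, and $\phi=0$ elsewhere. Then $\sum_x\phi^2=1$ and $\sum_x\phi(x)\phi(x+e_\nu)=\xi:=\cos\frac\pi{R+1}\ge\frac12$.

For an arbitrary $\psi$, apply (12) to $\phi(x-y)\psi(x)$ and sum over all $y$. This gives

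$$\xi\,|(\psi,T\psi)|\le\lambda\xi\,(\psi,-\Delta\psi)+\big[2d\lambda(1-\xi)+\varepsilon^2\big](\psi,\psi).$$

Choose $q$ and $\varepsilon=\hat q$ as in sec. III C, so that $\lambda>4$. Then $\pm T\le\lambda(-\Delta+\eta^2)$ with

$$\eta^2=\frac{2d(1-\xi)}\xi+\frac{\hat q^2}{\xi\lambda}\le\frac{2\pi^2d}{R^2}+\frac{\hat q^2}2 .$$

For $m\ge20\sqrt d/R$, the inequality $\hat q\ge m/3$ implies $\eta^2\le\hat q^2$. Eq. (15) then applies and gives $S_\mu(m)\le2\lambda^2+\frac14\le2(\lambda+\frac12)^2$, which proves (20).
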